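\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Limit theorems for bipower variation\\ when volatility can vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The central limit theorem for generalised bipower variation is known when the
test functions are continuously differentiable, and for less regular functions
when the spot covariance is invertible. We remove both requirements. For a
single asset with semimartingale volatility the theorem holds for every even
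Borel function of polynomial growth which is differentiable at the origin.
Under a no-arbitrage condition on the drift, a H\"older bound at the origin
and an integral test suffice. For functions of one return these conditions are
also necessary. In particular, multipower variation obeys the theorem in all
such arbitrage-free models if and only if its powers add up to more than $1/2$.
Corresponding sharp results hold when only the spot variance is a
semimartingale.
\end{abstract}

\section{Introduction}

This paper concerns the distribution theory of non-parametric measures of price
variation in models whose volatility may reach zero. Let $Y$ be a vector of
log-prices, with returns $\Delta_i^nY=Y_{i/n}-Y_{(i-1)/n}$. \citet{BGJS} study
the realised generalised bipower variation
\begin{equation}\label{bpv}
\frac1n\sum_{i=1}^{\lfloor nt\rfloor}
g(\sqrt n\,\Delta_i^nY)\,h(\sqrt n\,\Delta_{i+1}^nY).
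\end{equation}
Their Theorem 2, proved in full in \citet{BGJPS}, is a stable central limit
theorem for even $g$ and $h$. It requires the volatility $\sigma$ to be an
It\^o semimartingale, their assumption (H1), together with one of two further
hypotheses. Either $g$ and $h$ are continuously differentiable, which is (K1).
Or they are H\"older continuous and differentiable off a small set, which is
(K2), and the spot covariance is invertible, which is (H2).

The later theory has added jumps, functions which are not even and functions of
several returns: see \citet{J08}, \citet{KP} and
\citet[Sections 5.3 and 11.2]{JP}. It keeps the choice between differentiability
and invertibility. The contiguity approach of \citet{MZ} also needs
non-degenerate volatility. \citet{CLP} treat one particular vanishing
volatility, the square root of Brownian local time. Since $|y|$ is not
differentiable, these results leave open the behaviour of ordinary bipower
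variation in the model of \citet{Heston} when the variance hits zero.

We determine what is needed once invertibility is dropped. For a single asset
the only relevant regularity is at the origin. For multipower variation with
powers adding up to $p$, the central limit theorem holds throughout each of the
following classes of models exactly in the range shown.
\begin{center}
\begin{tabular}{l|cc}
 & no-arbitrage drift & locally bounded drift\\ \hline
volatility is a semimartingale & $p>1/2$ & $p>1$\\
variance is a semimartingale & $p>1$ & $p>1$
\end{tabular}
\end{center}

Section 2 sets out the model. Section 3 states the central limit theorem and
its converse. Section 4 deals with multipower variation and with several
assets, and Section 5 concludes. All proofs are in Section 6.

\section{Notation and models}

We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),P)$
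satisfying the usual conditions. The Euclidean norm of a vector or matrix is
written $|\cdot|$.

\medskip\noindent\textbf{Assumption (H):} The $d$-dimensional process $Y$ has
the form
\[
Y_t=Y_0+\int_0^ta_u\dd u+\int_0^t\sigma_{u-}\dd W_u ,
\]
with $W$ a $d'$-dimensional Brownian motion, $a$ predictable and locally
bounded, and $\sigma$ adapted and c\`adl\`ag. We put $\Sigma=\sigma\sigma'$.
\medskip

It is convenient to allow any function $f:(\R^d)^k\to\R^m$ of $k$ consecutive
returns. Let $(\zeta_j)_{j\in\mathbb Z}$ be independent standard normal vectors,
let $X_j=\sigma\zeta_j$ for a fixed matrix $\sigma$, and set
\[
\rho_\sigma(f)=\E f(X_1,\dots,X_k),\qquad
A(\sigma,f)=\sum_{|l|<k}\mathrm{Cov}\{f(X_1,\dots,X_k),f(X_{1+l},\dots,X_{k+l})\}.
\]
With $\xi_i=\sqrt n\,(\Delta_i^nY,\dots,\Delta_{i+k-1}^nY)$, the normalised
estimation error is
\[
U^n(f)_t=\sqrt n\Big\{\frac1n\sum_{i=1}^{\lfloor nt\rfloor}f(\xi_i)
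-\int_0^t\rho_{\sigma_u}(f)\dd u\Big\}.
\]
We say that \emph{the central limit theorem holds} for $(Y,f)$ if
\begin{equation}\label{clt}
U^n(f)\to U(f):=\int_0^\cdot A(\sigma_u,f)^{1/2}\dd B_u
\end{equation}
stably in law in the Skorokhod space. Here $B$ is a Brownian motion on an
extension of the probability space, independent of $\mathcal F$.

\begin{remark}
The statistic (\ref{bpv}) is the case $f(x_1,x_2)=g(x_1)h(x_2)$, and
(\ref{clt}) is then the conclusion of Theorem 2 of \citet{BGJS}. For real $g$
and $h$,
\[
A(\sigma,f)=\rho_\sigma(g^2)\rho_\sigma(h^2)
+2\rho_\sigma(g)\rho_\sigma(h)\rho_\sigma(gh)-3\rho_\sigma(g)^2\rho_\sigma(h)^2 .
\]
\end{remark}

\section{Central limit theorem}

In this section $d=1$, while $d'$ is arbitrary, and $\theta\in(0,2]$ is fixed.

\subsection{Assumptions on the process}

\noindent\textbf{Assumption (S$_\theta$):} $|\sigma|^\theta$ is a
semimartingale.

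\medskip\noindent\textbf{Assumption (N):}
$\int_0^ta_u^2/\Sigma_u\dd u<\infty$ for all $t$, where $0/0=0$.

\begin{remark}
The main cases are $\theta=1$ and $\theta=2$. Convex functions preserve
semimartingales. Hence (S$_1$) holds whenever $\sigma$ is a semimartingale, in
particular under (H1), and every (S$_\theta$) implies (S$_2$). Leverage and
volatility jumps are unrestricted, and $\sigma$ may touch zero or stay there.
\end{remark}

\begin{remark}
Assumption (N) asks for a locally square integrable market price of risk. It
holds whenever $Y$ or $e^Y$ has an equivalent local martingale measure.
\end{remark}

\subsection{Assumptions on the functions}

\noindent\textbf{Assumption (E):} $f$ is Borel, $f(-x)=f(x)$, and
$|f(x)|\le C(1+|x|^q)$ for some $C$ and some $q\ge2$.

\medskip\noindent\textbf{Assumption (O$_\theta$):} We have
\[
\sup_{0<|x|\le1}\frac{|f(x)-f(0)|}{|x|^{\theta/2}}<\infty
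\qquad\text{and}\qquad
\int_{|x|\le1}\frac{|f(x)-f(0)|^2}{|x|^{k+\theta}}\dd x<\infty .
\]

\begin{remark}
An even $f$ is differentiable at the origin exactly when $f(x)-f(0)=o(|x|)$.
Under (E) this implies (O$_\theta$) for all $\theta<2$. If $g$ and $h$ satisfy
(E) and (O$_\theta$), then so does $g(x_1)h(x_2)$, but the product may satisfy
(O$_\theta$) when neither factor does.
\end{remark}

\subsection{The theorem and its converse}

\begin{theorem}\label{T1}
Assume (H), (S$_\theta$), (E) and (O$_\theta$). If (N) holds, or if $f$ is
differentiable at the origin, then the central limit theorem holds for $(Y,f)$.
\end{theorem}

\begin{theorem}\label{T2}
Let $k=1$ and let $g:\R\to\R$ satisfy (E).

\noindent\textbf{(a)} If the central limit theorem holds for $(Y,g)$ whenever
$Y$ satisfies (H) and (S$_\theta$) with $a=0$, then $g$ satisfies (O$_\theta$).

\noindent\textbf{(b)} If it holds whenever $Y$ satisfies (H) with $\sigma=0$,
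then $g$ is differentiable at the origin.
\end{theorem}

So for $k=1$ the conditions of Theorem \ref{T1} are exact within the class (E).
For instance, $g$ obeys the central limit theorem in every model with
semimartingale volatility if and only if it is differentiable at $0$. It does so
in every such model satisfying (N) if and only if (O$_1$) holds.

\subsection{Leading examples}

\begin{example}
The function $f(x_1,x_2)=(|x_1||x_2|,\,x_1^2)'$ is $O(|x|^2)$. The joint limit
theorem for bipower variation and realised variance, on which the jump test of
\citet{BS} rests, therefore holds whenever $\Sigma$ is a semimartingale. This
covers the Heston model for all parameter values.
\end{example}

\begin{example}
Any function in the class (E) which is constant near the origin is allowed. An
instance is $g(y)=\one_{\{|y|\in\Gamma\}}$, for an arbitrary Borel set
$\Gamma\subset[1,\infty)$.
\end{example}

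\begin{example}
The function $g(y)=|y|^{\theta/2}\{\log(e+1/|y|)\}^{-\alpha}$ satisfies
(O$_\theta$) if and only if $\alpha>1/2$. For $\theta=2$ and $\alpha>0$ it is
continuously differentiable. So (K1) is not sufficient when the semimartingale
property is assumed for $\Sigma$ in place of $\sigma$.
\end{example}

\section{Multipower variation and several assets}

\begin{corollary}\label{C1}
Let $d=1$ and $f(x)=|x_1|^{r_1}\cdots|x_k|^{r_k}$, with $r_j>0$ and
$p=r_1+\dots+r_k$. The central limit theorem holds for all $Y$ satisfying (H),
(S$_\theta$) and (N) if and only if $p>\theta/2$. It holds for all $Y$
satisfying (H) and (S$_\theta$) if and only if $p>1$.
\end{corollary}

Only the sum of the powers matters. In particular the estimators of integrated
variance with $r_j=2/k$ need no lower bound on the volatility, however large
$k$ is.

For $d\ge2$ we have joint convergence across assets, and we can also treat
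functions such as $|x_1^1|^r|x_2^2|^s$, $|x_1^1x_1^2|^r$ and $|x_1|^r$ with
$r,s>1/2$. Superscripts denote coordinates. The rank of $\Sigma$ is
unrestricted and may change over time.

\begin{theorem}\label{T3}
Assume (H), with $\Sigma$ a semimartingale. The central limit theorem holds for
$(Y,f)$ if each component of $f$ is of one of the following two kinds.

\noindent\textbf{(i)} It is $f_0(\ell'x_1,\dots,\ell'x_k)$, where
$\ell\in\R^d$ and $(\ell'Y,f_0)$ satisfies the hypotheses of Theorem \ref{T1}.

\noindent\textbf{(ii)} It is
$\Psi(x,|\ell_1x_{j_1}|^{r_1},\dots,|\ell_ex_{j_e}|^{r_e})$, where $e\ge0$, the
$\ell_l$ are matrices, all $r_l>1/2$, and $\Psi$ is even in $x$ and continuously
differentiable with gradient of polynomial growth. In this case we assume that
$\sigma$ is a semimartingale and, if $e\ge1$, that $a=\sigma\lambda$ for a
predictable $\lambda$ with $\int_0^t|\lambda_u|^2\dd u<\infty$ for all $t$.
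\end{theorem}

The case $e=0$ contains the (K1) part of Theorem 2 of \citet{BGJS}. Some
restriction on the form of the singularities is unavoidable, as the next example
shows.

\begin{example}\label{Ex4}
Let $W^1,W^2,V$ be independent Brownian motions, and take
\[
Y=\Big(W^1,\ W^2,\ \int V\dd W^1,\ \int V\dd W^2\Big)',\qquad
g(y)=|y^1y^4-y^2y^3| .
\]
The function $g$ is even, locally Lipschitz and $O(|y|^2)$, and there is no
drift. Here $\rho_{\sigma_u}(g^2)=0$, so (\ref{clt}) would give $U^n(g)\to0$.
But the variables $\sqrt n\,g(\xi_i)$ are independent copies of
\[
\Big|W_1^1\int_0^1V\dd W^2-W_1^2\int_0^1V\dd W^1\Big| ,
\]
so $U^n(g)_1$ converges to a positive constant.
\end{example}

\section{Conclusion}

For a single asset, the cost of letting volatility vanish is a condition on the
test function at the origin alone. We have found this condition exactly for
functions of one return and for multipower variation. Two questions remain.
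For general functions of several returns our conditions are sufficient but not
necessary, because sums of $G(x_1)-G(x_2)$ telescope for every bounded even $G$.
For several assets Theorem \ref{T3} is not a characterisation, and Example
\ref{Ex4} shows that any characterisation must involve the behaviour of $f$ away
from the origin.

\section{Proofs}

\subsection{Strategy for the proofs}

We first prove (\ref{clt}) for trigonometric polynomials by It\^o's formula. We
then bound $U^n(f)$ by a weighted $L^2$ norm of $f$, in which these polynomials
are dense. The bound has two ingredients. The first is an estimate of the
relative entropy of a block of returns with respect to a Gaussian law, which
takes the place of a Taylor expansion of $f$. The second says that the squared
relative fluctuations of the volatility near a level $z$ add up to at most
$Cz^{-\theta}$. Summing over dyadic levels gives the integral in (O$_\theta$).
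For the converse we build a volatility process which attains this bound at many
levels at once.

Some of the ideas have precedents. Comparing the law of the returns with that of
a locally constant volatility model is the approach of \citet{MZ}. Bounding the
entropy of a stochastic integral through a change of drift follows
\citet{Follmer}, \citet{Lehec} and \citet{EMZ}. Lemma \ref{Llevel} is a form of
the local time bound that comes from Tanaka's formula. The construction in Lemma
\ref{Lcounter} uses martingales of the type in \citet{Bass}, and the divergent
integral there plays the same part as in the Engelbert--Schmidt theory
\citep[Section 5.5]{KS}.

\subsection{Notational conventions}

Write $t_i=i/n$ and $\E_i=\E[\,\cdot\,|\mathcal F_{t_i}]$, and call
$[t_{i-1},t_{i+k-1}]$ the $i$-th \emph{block}. A horizon $T$ is fixed, suprema in
$t$ are over $[0,T]$, and $\sum_i$ runs over $i\le nT$. Constants $C$ may change
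from line to line. If $\eta_i$ is $\mathcal F_{t_{i+k-1}}$-measurable, Doob's
inequality on each residue class of $i$ modulo $k$ gives
\begin{equation}\label{doob}
\E\sup_t\Big|\sum_{i\le nt}(\eta_i-\E_{i-1}\eta_i)\Big|^2\le C\sum_i\E\eta_i^2 .
\end{equation}
Adding a constant to $f$ changes $U^n(f)$ by $O(n^{-1/2})$, so we assume
$f(0)=0$. For $d=1$, real $f$ and $v\ge0$ we put
\[
\Phi(v)=\rho_v(f),\qquad \omega(v)=\rho_v(f^2)^{1/2}.
\]
The function $\Phi$ is smooth on $(0,\infty)$. Differentiating and comparing
Gaussian densities shows that, with $C$ depending only on $k$,
\begin{equation}\label{omega}
|\Phi'(v)|\le C\omega(v)/v,\qquad
\omega(v)\le C\omega(v')\quad\text{for }0<v\le v'\le16v .
\end{equation}

\subsection{Trigonometric polynomials}

We use the following case of \citet[Theorem IX.7.3]{JS}. Let $N^n$ be vectors of
square integrable stochastic integrals with respect to $W$. Suppose that
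$\langle N^n,W\rangle_t\to0$ and $\langle N^n\rangle_t\to\int_0^tA_u\dd u$ in
probability for each $t$. Then $N^n\to\int A^{1/2}\dd B$ stably in law.

\begin{lemma}\label{Ltrig}
Assume (H), with $\Sigma$ a semimartingale. The central limit theorem holds for
every vector $Q$ of even real trigonometric polynomials.
\end{lemma}

\begin{proof}
By localisation we may take $a$ and $\sigma$ bounded. For $s\in[0,k]$ let
$r_j(s)=1\wedge(j-s)^+$. For a $d\times d$ matrix $c$, define $\Gamma(s,x,c)$ by
multiplying each term $\exp(\mathrm i\sum_ju_j'x_j)$ of $Q$ by
$\exp(-\frac12\sum_jr_j(s)u_j'cu_j)$. Then $\Gamma$ is even in $x$,
$\Gamma(0,0,\sigma\sigma')=\rho_\sigma(Q)$ and $\Gamma(k,x,c)=Q(x)$. For
$j-1<s<j$ each component solves
\[
\partial_s\Gamma+\tfrac12\mathrm{tr}(c\,\nabla_{x_j}^2\Gamma)=0,
\]
and all derivatives are bounded when $c$ is.

On block $i$ apply It\^o's formula to $\Gamma(nu-i+1,\xi_i(u),\Sigma_u)$, where
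$\xi_i(u)$ is $\xi_i$ computed from $Y$ stopped at $u$. The time derivative
cancels the second order term in $x$. Summing over $i$ gives
\begin{equation}\label{ito}
\frac1{\sqrt n}\sum_{i\le nt}\{Q(\xi_i)-\rho_{\sigma_{t_{i-1}}}(Q)\}
=\int_0^tH_u^n\dd Y_u+\int_0^tG_u^n\dd[Y,\Sigma]_u+o_P(1),
\end{equation}
uniformly in $t\le T$. Here $H_u^n$ is the sum, over the blocks containing $u$,
of the gradient of $\Gamma$ in the return running at time $u$, and $G_u^n$ is
the same sum with one more derivative in $c$. The remainder consists of
$n^{-1/2}$ times an integral of a bounded predictable process against $\Sigma$,
terms bounded by $Cn^{-1/2}$ times the quadratic variation of $\Sigma$, and
$O(n^{-1/2})$ from unfinished blocks.

For $u\in(t_{l-1},t_l]$ with $l\ge k$, both $H_u^n$ and $G_u^n$ are fixed
bounded Lipschitz functions $H,G$ of
\[
Z_u^n=\big(nu-l+1;\ \sqrt n\Delta^n_{l-k+1}Y,\dots,\sqrt n\Delta^n_{l-1}Y,
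\sqrt n(Y_u-Y_{t_{l-1}});\ \Sigma_{u-}\big),
\]
and they are odd in the middle group of arguments. For a bounded Lipschitz
function $F$ put
$\bar F(c)=\int_0^1\E F(s;X_1,\dots,X_{k-1},\sqrt sX_k;c)\dd s$, with the $X_j$
independent $N(0,c)$. For every measurable process $\beta$ with locally
integrable paths,
\begin{equation}\label{avg}
\int_0^tF(Z_u^n)\beta_u\dd u\to\int_0^t\bar F(\Sigma_u)\beta_u\dd u
\end{equation}
uniformly in probability, the first $k-1$ grid intervals being omitted on the
left. To see this for $\beta=1$, replace $Y$ by $\sigma_{t_{l-k}}W$ and
$\Sigma_{u-}$ by $\Sigma_{t_{l-k}}$ in $Z^n_u$. Since $\sigma$ is bounded and
c\`adl\`ag, this changes the integral by $o(1)$ in $L^1$. The integral over
$(t_{l-1},t_l]$ is then $O(1/n)$ and has $\mathcal F_{t_{l-k}}$-conditional mean
$\bar F(\Sigma_{t_{l-k}})/n$, so (\ref{doob}) applies. A general $\beta$ is
approximated pathwise in $L^1$ by step functions.

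By oddness $\bar H=\bar G=0$, and $[Y,\Sigma]$ is absolutely continuous by the
Kunita--Watanabe inequality. So (\ref{avg}) shows that the right side of
(\ref{ito}) is $N^n_t+o_P(1)$, where $N^n=\int H^n\sigma_-\dd W$. It also gives
$\langle N^n,W\rangle\to0$ and
$\langle N^n\rangle\to\int\overline{HcH'}(\Sigma_u)\dd u$. To identify the last
integrand take $Y=\sigma W$ with $\sigma$ constant. The remainder in (\ref{ito})
is then $O(n^{-1/2})$, and comparing covariance matrices at $t=1$ gives
$\overline{HcH'}(\sigma\sigma')=A(\sigma,Q)$.

Finally $R=\rho_\sigma(Q)=\Gamma(0,0,\Sigma)$ is a semimartingale, and
\[
\sqrt n\int_{t_{i-1}}^{t_i}(R_u-R_{t_{i-1}})\dd u
=\int_{(t_{i-1},t_i]}\sqrt n\,(t_i-u)\dd R_u .
\]
The integrand is at most $n^{-1/2}$, so the left side of (\ref{ito}) is
$U^n(Q)_t+o_P(1)$.
\end{proof}

Call a real function $f$ satisfying (E) \emph{approximable} if for all
$T,\eps>0$ there is an even trigonometric polynomial $Q$ such that
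\[
\limsup_nP\Big(\sup_t|U^n(f-Q)_t|>\eps\Big)\le\eps,\qquad
P\Big(\int_0^T\rho_{\sigma_u}\{(f-Q)^2\}\dd u>\eps\Big)\le\eps .
\]
If all components of $f$ are approximable and $\Sigma$ is a semimartingale, then
(\ref{clt}) holds. Indeed
\[
|A(\sigma,f)^{1/2}-A(\sigma,Q)^{1/2}|^2\le C|A(\sigma,f)-A(\sigma,Q)|
\le C\rho_\sigma(|f-Q|^2)^{1/2}\rho_\sigma(|f|^2+|Q|^2)^{1/2}.
\]
So $U(Q)\to U(f)$ uniformly in probability along the approximations, and
(\ref{clt}) passes from $Q$ to $f$.

Approximability is unaffected by an equivalent change of measure. It is also
enough to check it for models which agree with the given one on $[0,T+k]$ with
probability arbitrarily close to one.

\subsection{Some auxiliary estimates}

Let $\mathcal H(\nu|\gamma)$ denote relative entropy. We use its chain rule, its
convexity, and the formula
$\mathcal H(\nu|\gamma)=\sup_\psi\{\nu(\psi)-\log\gamma(e^\psi)\}$, in which
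$\psi$ may be restricted to a fixed countable family of bounded continuous
functions; see \citet{DE}. Since
$\int(\sqrt{\mathrm d\nu}-\sqrt{\mathrm d\gamma})^2\le\mathcal H(\nu|\gamma)$,
the Cauchy--Schwarz inequality gives
\begin{equation}\label{hell}
|\nu(F)-\gamma(F)|^2\le2\,\mathcal H(\nu|\gamma)\,\{\nu(F^2)+\gamma(F^2)\}.
\end{equation}

\begin{lemma}\label{Lent}
Let $X_t=\int_0^tb_s\dd s+N_t$ for $0\le t\le k$, where $N$ is a real continuous
$(\mathcal G_t)$-martingale with $N_0=0$ and
$\langle N\rangle_t=\int_0^tc_s\dd s$. Suppose that $b$ and $c$ are progressive,
$b$ is bounded and $1/L\le c\le L$. Let $\nu$ be the conditional law of
$(X_j-X_{j-1})_{j\le k}$ given $\mathcal G_0$, and $\gamma$ the standard normal
law on $\R^k$. Then $\mathcal H(\nu|\gamma)\le C_L\,\E[J|\mathcal G_0]$, where
\[
J=\int_0^k\{b_s^2+(c_s-1)^2\}\dd s
+\sum_{j=1}^k\iint_{j-1<s<u<j}\frac{(c_u-c_s)^2}{(j-s)^2}\dd u\dd s .
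\]
\end{lemma}

\begin{proof}
By the chain rule and convexity it is enough to treat $k=1$. It is then enough
to show that, for bounded continuous $\psi$,
\begin{equation}\label{dual}
\E\psi(X_1)-\log\gamma(e^\psi)\le C\,\E J ,
\end{equation}
since this can be applied under $P(\cdot|G)$ for each $G\in\mathcal G_0$ of
positive probability. We may assume $\E J<\infty$.

Fix $t<1$. With $\zeta$ an independent standard normal variable put
\[
\hat N=N_t+\sqrt{(1-t)c_t}\,\zeta,\qquad \hat X=\hat N+\int_0^tb_s\dd s .
\]
For $y\in\R$ let
\[
\mathcal E(y)=\exp\Big\{\int_0^t\frac{y-X_s}{(1-s)c_s}\dd N_s
-\frac12\int_0^t\frac{(y-X_s)^2}{(1-s)^2c_s}\dd s\Big\}.
\]
The exponent is a polynomial in $y$, and $\E\,\mathcal E(y)\le1$. Let $p_0$ be
the Gaussian density of $\hat X$ given $\mathcal G_t$, and $p_1$ the Lebesgue
density of $e^\psi\gamma/\gamma(e^\psi)$. Then
\[
\E\frac{p_1(\hat X)\mathcal E(\hat X)}{p_0(\hat X)}
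=\int p_1(y)\,\E\,\mathcal E(y)\dd y\le1 .
\]
By Jensen's inequality for the logarithm, $\E\psi(\hat X)-\log\gamma(e^\psi)$ is
at most
\begin{equation}\label{three}
\E\Big[\frac{\hat X^2-1-\log\{(1-t)c_t\}}2
-\hat X\int_0^t\frac{\dd N_s}{(1-s)c_s}
+\frac12\int_0^t\frac{(\hat X-X_s)^2}{(1-s)^2c_s}\dd s\Big].
\end{equation}
We substitute $\hat X-X_s=\hat N-N_s+\int_s^tb_u\dd u$, also for $s=0$, and sort
the terms by their degree in $b$.

\emph{Degree zero.} Put $G_s=\int_s^1c_{u\wedge t}\dd u$ and
$R_s=G_s/\{(1-s)c_s\}$. Then
\[
\log\{(1-t)c_t\}=\log G_t=\log G_0-\int_0^t\frac{\dd s}{(1-s)R_s}.
\]
By It\^o's isometry these terms therefore add up to
\[
\frac12\E[G_0-1-\log G_0]+\frac12\E\int_0^t\frac{R_s+R_s^{-1}-2}{1-s}\dd s .
\]
The bounds on $c$ and Jensen's inequality show that this is at most
\[
C\,\E\int_0^1(c_{u\wedge t}-1)^2\dd u
+C\,\E\int_0^t\!\!\int_s^1\frac{(c_{u\wedge t}-c_s)^2}{(1-s)^2}\dd u\dd s
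\le C\,\E J+Ce(t),
\]
where $e(t)=(1-t)^{-1}\E\int_t^1(c_u-c_t)^2\dd u$.

\emph{Degree one.} Condition the factor multiplying $b_u$ on $\mathcal G_u$ and
integrate by parts. The terms add up to
\[
\E\int_0^tb_u\Big(\int_0^u\Theta_r\dd N_r\Big)\dd u,\qquad
\Theta_r=1-c_r^{-1}+\int_0^r\frac{c_s^{-1}-c_r^{-1}}{(1-s)^2}\dd s .
\]
This is at most $\E\int_0^1b_u^2\dd u+C\,\E\int_0^1(1-r)\Theta_r^2\dd r$. By the
Cauchy--Schwarz inequality
\[
(1-r)\Theta_r^2\le C(c_r-1)^2+C\int_0^r\frac{(c_r-c_s)^2}{(1-s)^2}\dd s ,
\]
so these terms are at most $C\,\E J$.

\emph{Degree two.} These terms are at most $C\,\E\int_0^1b_u^2\dd u$, by Hardy's
inequality.

Hence (\ref{three}) is at most $C\,\E J+Ce(t)$. Since
$\int_0^1e(t)(1-t)^{-1}\dd t\le\E J$, there is a sequence $t\uparrow1$ along
which $e(t)\to0$. Along it $\hat X\to X_1$, and (\ref{dual}) follows.
\end{proof}

To estimate $J$ we note that, by Fubini's theorem, every increasing function
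$\lambda$ satisfies
\begin{equation}\label{fub}
\iint_{0<s<u<1}\frac{\lambda(u)-\lambda(s)}{(1-s)^2}\dd u\dd s
=\int_{(0,1)}r\dd\lambda(r)\le\lambda(1)-\lambda(0).
\end{equation}

Call a semimartingale \emph{reduced} if it is bounded and is the sum of a
martingale and an adapted process whose total variation is bounded by a
constant. Every bounded semimartingale becomes reduced after stopping at
arbitrarily large stopping times.

\begin{lemma}\label{Llevel}
Let $Z$ be a reduced semimartingale in a Euclidean space. For $y>0$ let $\Pi_y$
be the projection onto the centred ball of radius $y$, and put
$Z^{[y]}=\Pi_y(Z)/y$. There is a c\`adl\`ag process $\Lambda^y$ with
$0\le\Lambda^y\le C/y$ such that, for bounded stopping times $S\le S'$,
\[
\E|Z^{[y]}_{S'}-Z^{[y]}_S|^2\le\E(\Lambda^y_{S'}-\Lambda^y_S).
\]
\end{lemma}

\begin{proof}
The function $\pi(x)=\int_0^{|x|}(r\wedge y)\dd r$ is convex, and its gradient
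$\Pi_y$ is $1$-Lipschitz. Hence
\[
\tfrac12|\Pi_yx'-\Pi_yx|^2\le\pi(x')-\pi(x)-\Pi_yx\cdot(x'-x).
\]
Take $x=Z_S$ and $x'=Z_{S'}$. The martingale part of the last term has mean
zero. So $\Lambda^y=2y^{-2}\{\pi(Z)+y\mathcal V\}$ has the required properties,
where $\mathcal V$ is the variation process of the other part.
\end{proof}

Let $\lambda_i(y)$ be the expected increment of $\Lambda^y$ over block $i$.
Summing, and stopping at the first displacement of size $\eps$, we get
\begin{equation}\label{level}
\sum_i\lambda_i(y)\le\frac Cy,\qquad
P\big(|Z^{[y]}_u-Z^{[y]}_{t_{i-1}}|\ge\eps\text{ for some $u$ in block $i$}\big)
\le\frac{\lambda_i(y)}{\eps^2}.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

We show that each component of $f$ is approximable, so let $f$ be real. By
L\'evy's characterisation we may assume $d'=1$ and $\sigma\ge0$. Setting $a$ and
$\sigma$ to zero from a stopping time onwards makes them bounded and, under (N),
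makes $\int_0^\infty a_u^2/\sigma_u^2\dd u$ bounded. In that case Girsanov's
theorem removes the drift. After a further stopping $Z=\sigma^\theta$ is reduced.
Two cases remain.
\begin{itemize}
\item[(A)] $a=0$. We put $p=\theta/2$.
\item[(B)] $a$ is bounded and $f(x)=o(|x|)$. We put $p=1$.
\end{itemize}
In both cases $|f(x)|\le C_f(|x|^p+|x|^q)$. In this subsection constants which
depend on $f$ are written $C_f$. Fix a constant $V\ge8\sup\sigma$ and put
\[
\|f\|^2=\int_0^V\frac{\omega(v)^2}{v^{1+\theta}}\dd v\ \text{ in case (A)},\qquad
\|f\|^2=\int_0^V\frac{\omega(v)^2}{v^{1+\theta}}\dd v
+\sup_{0<v\le V}\frac{\omega(v)^2}{v^2}\ \text{ in case (B)}.
\]
By (\ref{omega}), $\omega(v)\le C\|f\|$ for $v\le V/2$. The main estimate is
\begin{equation}\label{main}
\limsup_n\E\sup_t|U^n(f)_t|\le C\|f\| .
\end{equation}

\medskip\noindent\emph{Step 1: modified blocks.}
Let $v_i=\sigma_{t_{i-1}}$, let $v_i^*$ be the supremum of $\sigma$ over block
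$i$, and put
\[
\tau_i=\inf\{u\ge t_{i-1}:\sigma_u\notin(v_i/2,2v_i)\},\qquad
F_i=\{\tau_i\le t_{i+k-1}\}.
\]
On block $i$ let $\hat\sigma$ equal $\sigma$ before $\tau_i$ and $v_i$ from
$\tau_i$ onwards. Put
\[
\chi_i=f(\xi_i)-n\int_{t_{i-1}}^{t_i}\Phi(\sigma_u)\dd u,
\]
so that $U^n(f)_t=n^{-1/2}\sum_{i\le nt}\chi_i+O(n^{-1/2})$. Define $\hat\xi_i$
and $\hat\chi_i$ in the same way from $\hat\sigma$ and the same drift.

Fix $K\ge1$, take $n\ge K$, define $z_n$ by $z_n^{2p}=K/n$, and let
$H_i=\{v_i>z_n\}$. The numbers $z=2^lz_n\le\sup\sigma$, $l\ge0$, are called
\emph{levels}. As $\theta\le2p$ we have $nz_n^\theta\ge K$, and therefore
\begin{equation}\label{geo}
\sum_{\text{levels}}n^{-1/2}z^{\theta/2}\,n^{1/4}z^{-3\theta/4}
=\sum_{\text{levels}}(nz^\theta)^{-1/4}\le CK^{-1/4}.
\end{equation}

On $H_i$ let $\nu_i$ be the law of $\hat\xi_i$ given $\mathcal F_{t_{i-1}}$, and
let $D_i$ be its entropy relative to $N(0,v_i^2I_k)$. Rescale the block to
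$[0,k]$ and divide the normalised returns by $v_i$. Lemma \ref{Lent} then
applies with $c=\hat\sigma^2/v_i^2\in[1/4,4]$ and $b=a/(v_i\sqrt n)$. It gives
\begin{equation}\label{Di}
D_i\le D_i'\ \text{ in case (A)},\qquad
D_i\le D_i'+\frac C{nv_i^2}\ \text{ in case (B)},
\end{equation}
where $D_i'$ is the contribution of the terms of $J$ involving $c$. We claim
that, for every level $z$,
\begin{equation}\label{budget}
\sum_iP(F_i,\ z<v_i^*\le2z)\le Cz^{-\theta},\qquad
\sum_i\E[D_i';\ z<v_i\le2z]\le Cz^{-\theta}.
\end{equation}

Take $y=(4z)^\theta$ in Lemma \ref{Llevel}, so that
$Z^{[y]}=\{1\wedge(\sigma/4z)\}^\theta$. On the event in the first sum either
$v_i\le z/2$, and $\sigma$ later exceeds $z$, or $v_i>z/2$, and $\sigma$ is at
least halved or doubled. Either way $Z^{[y]}$ moves by at least a constant
depending only on $\theta$, and (\ref{level}) gives the first claim.

On $\{z<v_i\le2z\}$ the process $c$ starts at $1$, and its increments are at
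most $C$ times those of
\[
\hat Z_u=Z^{[y]}_{u\wedge\tau_i}
-(Z^{[y]}_{\tau_i}-Z^{[y]}_{t_{i-1}})\one_{\{\tau_i\le u\}}.
\]
For $s<u$ in the block, Lemma \ref{Llevel} gives
$\E(\hat Z_u-\hat Z_s)^2\le\lambda(u)-\lambda(s)$, with
\[
\lambda(u)=2\E\Lambda^y_{u\wedge\tau_i}
+2\E[(Z^{[y]}_{\tau_i}-Z^{[y]}_{t_{i-1}})^2;\ \tau_i\le u].
\]
This function is increasing, and grows by at most $4\lambda_i(y)$ over the
block. The second claim follows from (\ref{fub}) and (\ref{level}).

\medskip\noindent\emph{Step 2: the error made by the modification.}
We have
\begin{equation}\label{split}
|\chi_i-\one_{H_i}\hat\chi_i|\le|\chi_i|\one_{\{v_i^*\le2z_n\}}
+(|\chi_i|+|\hat\chi_i|)\one_{F_i\cap\{v_i^*>z_n\}} .
\end{equation}
Let $z$ be a level. On $\{v_i^*\le2z\}$ the variables $\chi_i$ and $\hat\chi_i$
agree with those built from $\sigma\wedge2z$ and $\hat\sigma\wedge2z$. The latter
have $L^4$ norms at most $C_fz^{\theta/2}$, by the Burkholder--Davis--Gundy
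inequality. Here we use that in case (B) the drift adds at most
$Cn^{-1/2}\le Cz$ to $\xi_i$. By H\"older's inequality, (\ref{budget}) and
(\ref{geo}),
\[
n^{-1/2}\sum_i\E[|\chi_i|+|\hat\chi_i|;\ F_i,\ v_i^*>z_n]\le C_fK^{-1/4}.
\]

For the first term of (\ref{split}) we may replace $\sigma$ by
$\sigma\one_{\{\sigma\le2z_n\}}$. In case (B), the variables $\sqrt n\,\xi_i$ and
$\sqrt n\,\sigma$ then have bounded moments for fixed $K$. As
$|f(x)|\le\eps|x|+C_{f,\eps}|x|^q$ for every $\eps>0$, the expectation of this
term is $o(n^{-1/2})$, uniformly in $i$. In case (A) put
\[
\alpha_i=n\int_{t_{i-1}}^{t_{i+k-1}}P(0<\sigma_u\le2z_n)\dd u .
\]
After the replacement $\E|\xi_i|^2\le4z_n^2\alpha_i$, so the expectation is at
most $C_f(z_n^p\alpha_i^{p/2}+z_n^q)$. Now $\sqrt n\,z_n^p=\sqrt K$, $q>p$, and
$n^{-1}\sum_i\alpha_i\to0$ by dominated convergence. In both cases we conclude
that
\begin{equation}\label{step2}
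\limsup_nn^{-1/2}\sum_i\E|\chi_i-\one_{H_i}\hat\chi_i|\le C_fK^{-1/4}.
\end{equation}

\medskip\noindent\emph{Step 3: the modified sum.}
On $H_i$ we have $\nu_i(f^4)+\rho_{v_i}(f^4)\le C_fv_i^{4p}$. Applying
(\ref{hell}) to $f^2$ and then to $f$ gives
\begin{equation}\label{moments}
\nu_i(f^2)\le\omega(v_i)^2+C_fv_i^{2p}D_i^{1/2},\qquad
|\nu_i(f)-\Phi(v_i)|\le C\omega(v_i)D_i^{1/2}+C_fv_i^pD_i^{3/4}.
\end{equation}
By (\ref{omega}),
$|\Phi(\hat\sigma_u)-\Phi(v_i)|\le C\omega(2v_i)|\hat\sigma_u^2/v_i^2-1|$. Hence
on $H_i$
\[
|\E_{i-1}\hat\chi_i|\le C\omega(2v_i)(D_i+D_i')^{1/2}+C_fv_i^pD_i^{3/4}.
\]
By (\ref{omega}) and (\ref{budget}),
\[
\sum_i\E[\omega(2v_i)^2D_i';H_i]
\le C\sum_{\text{levels}}\omega(4z)^2z^{-\theta}
\le C\sum_{\text{levels}}\int_{4z}^{8z}\frac{\omega(v)^2}{v^{1+\theta}}\dd v
\le C\|f\|^2 .
\]
By H\"older's inequality, (\ref{budget}) and (\ref{geo}),
\[
n^{-1/2}\sum_i\E[v_i^p(D_i')^{3/4};H_i]\le CK^{-1/4}.
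\]
The additional term of (\ref{Di}) in case (B) is handled by two bounds valid on
$H_i$:
\[
\frac{\omega(2v_i)^2}{nv_i^2}\le\frac{4\|f\|^2}n,\qquad
v_i(nv_i^2)^{-3/4}\le n^{-1/2}K^{-1/4}.
\]
With the Cauchy--Schwarz inequality these estimates give
\begin{equation}\label{step3}
n^{-1/2}\sum_i\E[|\E_{i-1}\hat\chi_i|;H_i]\le C\|f\|+C_fK^{-1/4}.
\end{equation}
Since $4p>\theta$, (\ref{Di}) and (\ref{budget}) also give
$\sum_i\E[v_i^{4p}D_i;H_i]\le C$. So by (\ref{moments}),
\[
n^{-1}\sum_i\E[\hat\chi_i^2;H_i]\le C\|f\|^2+C_fn^{-1/2}.
\]
Combine this with (\ref{doob}), (\ref{step2}) and (\ref{step3}). Letting
$n\to\infty$ and then $K\to\infty$ proves (\ref{main}).

\medskip\noindent\emph{Step 4: approximation.}
The measure $\int_0^VN(0,v^2I_k)\,v^{-1-\theta}\dd v$ has a density bounded by
$C|x|^{-k-\theta}e^{-|x|^2/4V^2}$. By (O$_\theta$), together with $f(x)=o(|x|)$
in case (B), it follows that $\|f\|<\infty$ and that
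$\|f-f\one_{\{\delta\le|x|\le1/\delta\}}\|\to0$ as $\delta\to0$. For functions
supported in a fixed compact subset of $\R^k\setminus\{0\}$, the norm $\|\cdot\|$
is dominated by the Lebesgue $L^2$ norm. So $f$ is a limit of even functions
$f_1\in C_c^\infty(\R^k\setminus\{0\})$.

Given such an $f_1$, extend it periodically from a large centred cube, take a
symmetric Fourier partial sum close to this extension in $C^2$, and subtract its
value at $0$. This produces an even trigonometric polynomial $Q$ with
$|f_1(x)-Q(x)|\le\eps|x|^2$ on $\R^k$, so that $\|f_1-Q\|\le C\eps$. The function
$f-Q$ satisfies the same hypotheses as $f$. Applying (\ref{main}) to it shows
that $f$ is approximable. \qed

\subsection{Proof of Theorem \ref{T2} and Corollary \ref{C1}}

Apart from the proof of Theorem \ref{T2}(b), we take $Y=\int\sigma_-\dd W$ with a
scalar $\sigma\ge0$ which vanishes outside the \emph{windows}
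$[1-2\cdot4^{-j},1-4^{-j})$, $j\ge1$. On window $j$, whose length we call $\tau$,
the process $\sigma$ is tailored to one sampling frequency $n=n_j$, a multiple
of $4^j$. We say that the window is \emph{effective} if the increment of
$U^{n_j}(f)$ over some fixed subinterval of its closure exceeds $1$ in absolute
value with probability at least $1/4$. The windows shrink. So if all of them are
effective, $U^n(f)$ cannot converge in law to a continuous process.

\begin{lemma}\label{Lpoint}
Under the hypothesis of Theorem \ref{T2}(a), $g(x)=O(|x|^{\theta/2})$ as
$x\to0$.
\end{lemma}

\begin{proof}
Consider the two volatility profiles on $[0,1)$ given by
\[
\varsigma_t=2\cdot\one_{\{t<1/4\}}\qquad\text{and}\qquad
\varsigma_t=L(1-t)^{-1/2}\one_{\{t<S\}},
\]
where $S$ is the first time at which $|\int_0^tL(1-u)^{-1/2}\dd W_u|=1$. The
variable $-L^2\log(1-S)$ is the exit time of a Brownian motion from $(-1,1)$. So
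$S<1$, and we can fix $L$ so that $\sup\varsigma$ has a finite moment of order
$2q$. For either profile put
\[
\chi(v)=g\Big(v\int_0^1\varsigma\dd W\Big)-\int_0^1\Phi(v\varsigma_t)\dd t .
\]
Then $\E\chi(v)^2\le C$ for $0<v\le1$.

We claim that $\E\chi(v)=O(v^{\theta/2})$. If not, choose for window $j$ a small
$v$ with $\tau v^{-\theta/2}|\E\chi(v)|$ large, and a multiple $n$ of $4^j$ in
$[v^{-\theta},2v^{-\theta}]$. On each grid interval of the window let $\sigma$
follow $v\varsigma$, with time and $W$ rescaled. The increment of $U^n(g)$ over
the window has mean $\tau\sqrt n\,\E\chi(v)$ and variance at most $C$, so the
window is effective. The expected variation of $\sigma^\theta$ on it is at most
$Cn\tau v^\theta\le C4^{-j}$. Hence $\sigma^\theta$ has finite variation, and the
hypothesis is contradicted.

For the first profile the claim reads $\Phi(v)-\Phi(2v)/4=O(v^{\theta/2})$.
Iterating until the argument is of order one gives $\Phi(v)=O(v^{\theta/2})$, and
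so $|\Phi(v)|\le C(v^{\theta/2}+v^q)$ for all $v$. For the second profile the
claim reads $g(v)=\E\int_0^1\Phi(v\varsigma_t)\dd t+O(v^{\theta/2})$, and the
lemma follows.
\end{proof}

The next construction works for every $k$. Let $L_0^2$ be the space of functions
on $\R$ which are centred and square integrable under $N(0,1)$. For
$\phi\in L^2_0$ let $I\phi$ be its centred primitive. In terms of the normalised
Hermite polynomials $h_l$, the map $\phi\mapsto xI\phi-\phi$ acts as
\begin{equation}\label{herm}
h_l\mapsto\sqrt{(l+2)/(l+1)}\;h_{l+2},\qquad l\ge1 .
\end{equation}
For real $f$ satisfying (E), $v>0$ and $\zeta=(\zeta_1,\dots,\zeta_k)$, the
formula
\[
\mathcal L_v(\phi)=\sum_{j=1}^k\E\Big[f(v\zeta)\Big\{\zeta_jI\phi(\zeta_j)
-\phi(\zeta_j)+(\zeta_j^2-1)\sum_{l<j}\phi(\zeta_l)\Big\}\Big]
\]
therefore defines a bounded linear functional on $L_0^2$. Its norm $\kappa(v)$ is
at most $C\omega(v)$. The functional is norm continuous in $v$, because
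$v\mapsto f(v\zeta)$ is continuous in $L^2$.

\begin{lemma}\label{Lcounter}
Suppose that $\kappa>0$ on $(0,1]$ and that
$\int_0^1\kappa(v)^2v^{-1-\theta}\dd v=\infty$. Then the central limit theorem
fails for $(Y,f)$, for some $Y$ satisfying (H) and (S$_\theta$) with $a=0$.
\end{lemma}

\begin{proof}
We construct $Z=\sigma^\theta$ on window $j$. Put $z=4^{-j}$ and $\delta=z/10$.
We shall choose first a large $N$, then a small $\eta\le z/10$, and then a large
$n$.

\emph{The process.} For $w\in(0,1]$ write $v=w^{1/\theta}$ and
$s(w)=2N\theta w/\kappa(v)$. The hypothesis says that $s^{-2}$ is not integrable
at $0$. Functions which differ by a constant from an element of $C_c^\infty$ are
dense in $L^2_0$. So for each $w\in[2\eta,z]$ there is such a $\phi\in L^2_0$
with norm less than $s(w)$ and with $\mathcal L_v(\phi)>N\theta w$. Both
inequalities persist near $w$. A partition of unity now gives a smooth function
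$\phi(w,x)$, bounded together with its derivatives and vanishing for
$w\notin(\eta,2z)$, such that
\[
\E\phi(w,\zeta_1)=0,\qquad\E\phi(w,\zeta_1)^2\le s(w)^2,\qquad
\beta(w):=\frac{\mathcal L_v\{\phi(w,\cdot)\}}{\theta w}\ge N\one_{[2\eta,z]}(w).
\]
Start $Z$ at $\eta$. On each grid interval of the window put
$\zeta_i=\sqrt n\,\Delta_i^nW$ and
\[
Z_u=Z_{t_{i-1}}+\delta(u-t_{i-1})
+n^{-1/2}\E[\phi(Z_{t_{i-1}},\zeta_i)|\mathcal F_u].
\]
This is a continuous It\^o process whose coefficients are bounded uniformly in
$n$. For large $n$ it stays in $[\eta/2,3z]$.

\emph{The bias of one block.} Consider a block inside the window which starts
from $Z=w$, and number its intervals $1,\dots,k$. Write $\phi=\phi(w,\cdot)$.
Expand $\sigma=Z^{1/\theta}$ about $w$, and use the identity
$\int_0^1\E[\phi(W_1)|\mathcal F_t]\dd W_t=I\phi(W_1)$. The $l$-th normalised
return is then
\[
v\zeta_l+\frac v{\theta w\sqrt n}
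\Big\{I\phi(\zeta_l)+\zeta_l\sum_{l'<l}\phi(\zeta_{l'})\Big\},
\]
up to an error which is $O(1/n)$ in conditional $L^2$. For $f\in C_c^\infty$,
Taylor's formula and Gaussian integration by parts give
\begin{equation}\label{bias}
\sqrt n\,\{\E_{i-1}f(\xi_i)-\Phi(v)\}=\beta(w)+o(1),
\end{equation}
uniformly in $w\in[\eta/2,3z]$. Here the process is kept fixed, and $\Phi$ and
$\beta$ are regarded as linear in $f$.

To extend this, note that by Lemma \ref{Lent} and (\ref{fub}) the conditional law
of $\xi_i$ has entropy $O(1/n)$ relative to $N(0,v^2I_k)$. For a Borel function
$R$ of polynomial growth, (\ref{hell}) applied to $R^2$ and to $R$ yields
\[
\sqrt n\,|\E_{i-1}R(\xi_i)-\rho_v(R)|\le C\rho_v(R^2)^{1/2}+o(1),
\]
with $C$ independent of $R$. By density (\ref{bias}) holds for the given $f$.
Since $\Phi$ is smooth, also $\E_{i-1}\Phi(\sigma_u)=\Phi(v)+O(1/n)$ on the
block.

Consider the increment of $U^n(f)$ over the window with its last $k$ grid
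intervals removed. It equals
\[
\frac1n\sum\beta(Z_{t_{i-1}})+M+o(1).
\]
By (\ref{doob}) and $\sigma\le1$, we have $\E M^2\le C_f$ with a constant
depending on $f$ alone.

\emph{The time spent in $[2\eta,z]$.} As $\E Z_u\le\eta+\delta\le z/5$, we have
$P(Z_u>z)\le1/5$. Choose a continuous function $\mu$ with $0\le\mu\le s^{-2}$,
equal to $0$ on $[0,2\eta]$ and to $s^{-2}$ on $[3\eta,1]$. Put
\[
\pi(w)=\int_0^w\exp\Big\{-\delta\int_0^x\mu(r)\dd r\Big\}\dd x .
\]
Then $\delta\pi'(w)+\frac12\pi''(w)\E\phi(w,\zeta_1)^2$ is non-negative, and it
equals $\delta$ for $w\le2\eta$. Applying Taylor's formula on each grid interval
and summing gives
\[
\frac\delta n\sum P(Z_{t_{i-1}}\le2\eta)\le\pi(3z)+o(1).
\]
Since $s^{-2}$ is not integrable at $0$, $\pi(3z)\to0$ as $\eta\to0$. Fix $\eta$
with $\pi(3z)\le\delta\tau/5$. For large $n$ the variable
$n^{-1}\#\{i:Z_{t_{i-1}}\in[2\eta,z]\}$ has mean at least $\tau/2$, and it is at
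most $\tau$. So with probability at least $1/3$ it is at least $\tau/4$, and then
$n^{-1}\sum\beta(Z_{t_{i-1}})\ge N\tau/4$. By Chebyshev's inequality for $M$, the
window is effective if $N$ was chosen large enough in terms of $\tau$ and $C_f$.

Finally reset $Z$ to zero at the end of each window. On window $j$, both the
martingale part of $Z$ and the variation of the remaining part are bounded by
$C4^{-j}$. So $Z$ is a semimartingale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
Lemma \ref{Lpoint} gives the first half of (O$_\theta$). By (\ref{herm}) and
evenness, $\kappa(v)$ is at least the distance in $L^2\{N(0,1)\}$ from
$g(v\,\cdot)$ to the span of $1$ and $x^2$. If $\kappa$ vanishes somewhere, then
$g(x)=c_0+c_1x^2$ almost everywhere. Lemma \ref{Lpoint} forces $c_0=0$, and the
integral in (O$_\theta$) is finite.

Otherwise $\int_0^1\kappa(v)^2v^{-1-\theta}\dd v<\infty$ by Lemma
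\ref{Lcounter}. Let
\[
\tilde g(x)=g(4x)-5g(2x)+4g(x).
\]
This operation annihilates $1$ and $x^2$, so
$v^{-1}\int_v^{2v}\tilde g^2\dd x\le C\kappa(v)^2$. It follows that
$\int_0^1\tilde g^2x^{-1-\theta}\dd x<\infty$. Write $|\cdot|_\eps$ for the norm
of $L^2\{(\eps,1),x^{-1-\theta}\mathrm dx\}$, and put $b=2^{\theta/2}\in(1,2]$.
A change of variable and Lemma \ref{Lpoint} give, as $\eps\to0$,
\[
|g(2\,\cdot)|_\eps=b|g|_\eps+O(1),\qquad|g(4\,\cdot)|_\eps=b^2|g|_\eps+O(1).
\]
Hence $|\tilde g|_\eps\ge(5b-b^2-4)|g|_\eps-O(1)$. The coefficient equals
$(b-1)(4-b)>0$, so $|g|_\eps$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Suppose that $|g(x)|\ge cx$ for some $c>0$ and arbitrarily small $x>0$. We define
a deterministic $Y$ on increasing finite sets $G_j\subset[0,1]$, so that it is
$L_j$-Lipschitz on $G_j$ with $1\le L_j<2$. Start from $G_0=\{0\}$, $Y_0=0$ and
$L_0=1$.

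At stage $j$ choose a very small such $x$, and an integer $n$ with
$L_{j+1}:=x\sqrt n\in(L_j,2)$. Let $G_{j+1}=G_j\cup\{0,1/n,\dots,1\}$, and extend
$Y$ to this set by the function
\[
u\mapsto\min_{s\in G_j}(Y_s+L_{j+1}|u-s|).
\]
This function has slopes $\pm L_{j+1}$ and at most $2\#G_j$ corners. So all but
$2\#G_j$ of the $n$ normalised returns equal $\pm x$, and the others lie in
$[-x,x]$. If $x$ is small enough, $|U^n(g)_1|\ge c/2$.

The resulting $Y$ extends to a $2$-Lipschitz function, which satisfies (H) with
$\sigma=0$. The limit in (\ref{clt}) is then zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Sufficiency follows from Theorem \ref{T1}, as $|f(x)|\le|x|^p$. For $p\le1$ and
$Y_t=t$ we have $U^n(f)_1=n^{(1-p)/2}$, which does not tend to zero.

Now let $p\le\theta/2$. By homogeneity $\kappa(v)=\kappa(1)v^p$. Take
$\phi(x)=x^2-1$, so that $xI\phi-\phi=(x^4-6x^2+3)/3$. With
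$\mu_r=\E|\zeta_1|^r$ we have
\[
\E[|\zeta_1|^r(\zeta_1^2-1)]=r\mu_r,\qquad
\E[|\zeta_1|^r(\zeta_1^4-6\zeta_1^2+3)]=r(r-2)\mu_r .
\]
Therefore
\[
\frac{\mathcal L_1(\phi)}{\mu_{r_1}\cdots\mu_{r_k}}
=\sum_j\frac{r_j(r_j-2)}3+\sum_{l<j}r_lr_j\le-\frac{2p}3+\frac{p^2}2<0 .
\]
So $\kappa(1)>0$, and Lemma \ref{Lcounter} applies.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Components of kind (i) are approximable by the proof of Theorem \ref{T1}. Let $f$
be of kind (ii). We may assume that $\sigma$ is reduced, that $a$ is bounded
and, by Girsanov's theorem, that $a=0$ if $e\ge1$. Fix $r\in(1/2,1)$ smaller
than every $r_l$, and put
\[
\delta(y,y')=|y'-y|\,(|y|+|y'|)^{r-1},\qquad\delta(0,0)=0 .
\]
Fix also a large $q$. For a function $R$ with $R(0)=0$, let $[R]$ be the least
constant such that
\[
|R(x')-R(x)|\le[R]\,(1+|x|+|x'|)^q
\Big\{|x'-x|+\sum_l\delta(\ell_lx_{j_l},\ell_lx'_{j_l})\Big\}.
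\]
We claim that
\begin{equation}\label{multi}
\limsup_n\E\sup_t|U^n(R)_t|\le C[R].
\end{equation}

Let $\beta_i$ be $\xi_i$ computed from $\sigma_{t_{i-1}}W$. By (\ref{doob}), the
terms $R(\beta_i)-\rho_{\sigma_{t_{i-1}}}(R)$ contribute at most $C[R]$. It
remains to bound $n^{-1/2}\sum_i\E|R(x')-R(x)|$ for two kinds of pair. The first
is $(x,x')=(\beta_i,\xi_i)$. The second is $x_j=\sigma_{t_{i-1}}\zeta_j$,
$x_j'=\sigma_u\zeta_j$, with $u$ any fixed time in block $i$ and $\zeta$
independent of $\mathcal F$. The following argument covers both.

The weight $(1+|x|+|x'|)^q$ has bounded moments of every order. Lemma
\ref{Llevel} with $Z=\sigma$ and $y\ge\sup|\sigma|$ gives
$\sum_i\E|x'-x|^2\le C$, which deals with the term $|x'-x|$.

For the $l$-th term take $Z=\ell_l\sigma$, let $Z^*$ be the supremum of $|Z|$ over
the block, and write $y=\ell_lx_{j_l}$, $y'=\ell_lx'_{j_l}$. Both vanish on
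$\{Z^*=0\}$. On $\{z<Z^*\le2z\}$ we may compute them from $\Pi_{2z}Z$. Then
$y'-y$ has $L^2$ norm at most $Cz\lambda_i(2z)^{1/2}$, and $L^4$ norm at most
$Cz$. We split this event in two.
\begin{itemize}
\item Where $|Z_{t_{i-1}}|\ge z/2$ we use $\delta(y,y')\le|y'-y||y|^{r-1}$. The
vector $y$ is conditionally Gaussian and $1-r<1/2$. So on this set $|y|^{r-1}$
has norm at most $Cz^{r-1}$ in $L^{p'}$, for some $p'>2$.
\item The rest of the event has probability at most $C\lambda_i(2z)$, by
(\ref{level}). There we use $\delta(y,y')\le|y'-y|^r$.
\end{itemize}
By H\"older's inequality each part contributes at most
$Cz^r\lambda_i(2z)^{1/2}$ to the weighted expectation of $\delta(y,y')$. By
(\ref{level}),
\[
n^{-1/2}\sum_iz^r\lambda_i(2z)^{1/2}\le Cz^{r-1/2}.
\]
This is summable over dyadic $z\le\sup|Z|$, which proves (\ref{multi}).

It remains to approximate $f$. Multiply each $|y|^{r_l}$ by $\chi(|y|/\eps)$,
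where $\chi$ is smooth, zero on $[0,1/2]$ and one on $[1,\infty)$, and let
$f_\eps$ be the resulting function. Each power changes by $o(1)$ uniformly, and
its gradient changes by at most $C\eps^{r_l-r}|y|^{r-1}$. Integrate the chain
rule along the segment from $x$ to $x'$, using
\[
\int_0^1|y+s(y'-y)|^{r-1}\dd s\le C(|y|+|y'|)^{r-1}
\]
and the continuity and polynomial growth of $\nabla\Psi$. If $q$ is large
enough, this gives $[f-f_\eps]\to0$ as $\eps\to0$.

Each $f_\eps$ is even and continuously differentiable, with gradient
$O(1+|x|^{q-1})$. Cut it off, mollify, extend periodically and take a Fourier
partial sum, as in Step 4 of the proof of Theorem \ref{T1}. This gives even
trigonometric polynomials $Q$ with $Q(0)=0$ for which
$\sup_x|\nabla(f_\eps-Q)(x)|/(1+|x|)^q$ is arbitrarily small. So $[f-Q]$ can be
made arbitrarily small. By (\ref{multi}) and the bound
$\rho_{\sigma_u}(R^2)\le C[R]^2$, the function $f$ is approximable. \qed

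\end{document}
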